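\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[colorlinks=true]{hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\bE}{\mathbf E}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\Call}{\mathsf{C}^*\mathsf{cat}}
\newcommand{\Cone}{\mathsf{C}^*_1\mathsf{cat}}
\newcommand{\Ckap}{\mathsf{C}^*_\kappa\mathsf{cat}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Weq}{\mathrm{Weq}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
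\newcommand{\sat}{\mathrm{sat}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ob}{ob}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Morita homotopy theory of non-unital $\Cstar$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the unitality hypothesis from the Morita homotopy theory of Dell'Ambrogio and Tabuada. The category of all small $\Cstar$-categories and all $*$-functors carries a combinatorial Quillen model structure whose weak equivalences are the Morita(-Rieffel) equivalences. For every infinite cardinal~$\kappa$ there is a Quillen equivalent model, on the $\Cstar$-categories with approximate units of size at most~$\kappa$, which has all the features of the unital one: it is simplicial and symmetric monoidal, and its cofibrations are the $*$-functors injective on objects. We prove that the bound on approximate units cannot be dropped, and that no Morita model structure on the whole category has any one of these three features. As an application, the bicategory of $\Cstar$-algebras and proper correspondences is presentable and closed symmetric monoidal. In particular it has all limits.
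\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many of the $\Cstar$-categories \cite{glr,mitchener} which arise in index theory and $K$-theory have no identity morphisms. Typical examples are ideals, the $\Cstar$-algebras of non-compact spaces, and categories of compact operators between Hilbert modules; see \cite{bunke:nu,bunke-engel}. Rieffel's notion of Morita equivalence also shows its analytic nature only in the absence of units, since for unital $\Cstar$-algebras it reduces to Morita equivalence of rings.

A $*$-functor $F\colon A\to B$ between possibly non-unital $\Cstar$-categories is a \emph{Morita equivalence} if its associated Hilbert bimodule is an imprimitivity bimodule. Equivalently, $F$ is faithful, its image is hereditary, and this image generates $B$ as an ideal; see~\S\ref{subsec:morita}.

Building on the unitary model structure of \cite{ivo}, Dell'Ambrogio and Tabuada \cite[Theorem~1.1]{DT} constructed a Morita model structure on the category $\Cone$ of small \emph{unital} $\Cstar$-categories and unital $*$-functors. Their cofibrations are the $*$-functors injective on objects. Their model is cofibrantly generated, symmetric monoidal and simplicial, has a functorial fibrant replacement, and is a left Bousfield localization of the unitary model. Bunke \cite{bunke:htpy} later developed model structures for several kinds of unital $*$-categories. Without units, the Morita localization has been computed in two settings. Pander Maat \cite{PM} obtained it as a reflective localization of an ordinary category, whose objects are locally small $\Cstar$-categories and whose morphisms are isomorphism classes of multiplier-valued functors. Meyer \cite{meyer} proved that the Dwyer--Kan localization of the category of $\Cstar$-algebras at the corner embeddings is the bicategory $\Corr$ of proper correspondences. Neither result provides a model structure.

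Our first main result, which combines Theorem~\ref{thm:model} and Proposition~\ref{prop:fibrant}, supplies one without any hypothesis on the $\Cstar$-categories or on the $*$-functors.

\begin{thm}\label{thm:main1}
The category $\Call$ of all small $\Cstar$-categories and all $*$-functors admits a combinatorial Quillen model structure whose weak equivalences are the Morita equivalences. Its cofibrations are the nondegenerate $*$-functors which are injective on objects and for which every object outside the image has a $\sigma$-unital endomorphism algebra. A $\Cstar$-category is fibrant if and only if every countably generated Hilbert module over it embeds into a representable one, and a functorial fibrant replacement is given by a saturation functor.
\end{thm}

Here $\aleph_0$ may be replaced by any infinite cardinal~$\kappa$. The cofibrant objects are then the $\Cstar$-categories whose endomorphism algebras have approximate units of cardinality at most~$\kappa$. Together with the nondegenerate $*$-functors they form a category~$\Ckap$. This category contains $\Cone$ as a full subcategory, and any given set of $\Cstar$-categories lies in it once $\kappa$ is large. Our second main result shows that every assertion of \cite[Theorem~1.1]{DT} holds there. It combines Theorem~\ref{thm:model}, Corollaries~\ref{cor:quillen} and~\ref{cor:unital}, and Propositions~\ref{prop:fibrant}, \ref{prop:monoidal}, \ref{prop:simplicial} and~\ref{prop:bousfield}.

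\begin{thm}\label{thm:main2}
Let $\kappa$ be an infinite cardinal. There is a Quillen model structure on $\Ckap$ with the Morita equivalences as weak equivalences and with the $*$-functors injective on objects as cofibrations. It is combinatorial, simplicial, and symmetric monoidal for the maximal tensor product. Saturation is a functorial fibrant replacement, and the model is a left Bousfield localization of a unitary model structure. Both inclusions
\[
\Cone\longrightarrow\Ckap\longrightarrow\Call
\]
are left Quillen functors, where $\Call$ carries the model attached to~$\kappa$. The first is fully faithful on homotopy categories and the second is a Quillen equivalence.
\end{thm}

One would like to have a single model with the generality of Theorem~\ref{thm:main1} and all the features of Theorem~\ref{thm:main2}. Our third main result (see \S\ref{sec:obstructions}) rules this out. By a \emph{Morita model structure} we mean any model structure whose weak equivalences are the Morita equivalences.

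\begin{thm}\label{thm:main3}
\leavevmode
\begin{itemize}
\item[(i)] There is no Morita model structure on the category of all small $\Cstar$-categories and nondegenerate $*$-functors. Nor is there one on the category of $\Cstar$-algebras and $*$-homomorphisms.
\item[(ii)] In any Morita model structure on $\Call$, the algebra $c_0(\lambda)$ is not cofibrant when the cardinal $\lambda$ is large enough. In particular, some $*$-functor which is injective on objects is not a cofibration.
\item[(iii)] No Morita model structure on $\Call$ is simplicial, whatever the enrichment. None is monoidal for the maximal tensor product, which is not closed on $\Call$.
\end{itemize}
\end{thm}

Our last main result, which combines Theorem~\ref{thm:corr} and Corollaries~\ref{cor:pic} and~\ref{cor:presentable}, identifies the homotopy theory and applies it to $\Cstar$-algebras.

\begin{thm}\label{thm:main4}
The $\infty$-category underlying each of the Morita models of Theorems~\ref{thm:main1} and~\ref{thm:main2} is the bicategory $\Corr$ of $\Cstar$-algebras, proper correspondences and unitary isomorphisms. Consequently $\Corr$ is presentable, so that it has all small limits and colimits, and it is closed symmetric monoidal for the maximal tensor product. For every $\Cstar$-algebra~$A$, unital or not, $\Aut_{\Ho(\Call)}(A)$ is the Brown--Green--Rieffel Picard group of~$A$.
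\end{thm}

The first assertion is the analogue for $\Cstar$-categories of Meyer's theorem, which we do not use in the proof. Colimits of diagrams of proper correspondences were constructed by Albandik and Meyer \cite{AM}, and bicolimits of countably additive $\Cstar$-categories by Antoun and Voigt \cite{AV}. To our knowledge the presentability of $\Corr$ and the existence of limits and internal Homs are new.

Our main tool is to adjoin Hilbert modules to a $\Cstar$-category as new objects. This is a many-object form of the linking algebra of \cite{BGR}, and categories of Hilbert modules serve as Morita replacements in \cite{PM} as well. Here the construction takes over the role played in \cite{DT} by ranges of projection matrices.

\subsection*{Conventions}
The base field $\F$ is $\R$ or~$\C$, and $\kappa$ is a fixed infinite cardinal. All $\Cstar$-categories are small. They need not have identities, and $*$-functors need not preserve the identities that exist. A $\Cstar$-algebra is a $\Cstar$-category with one object; this applies to the zero algebra~$0$, which is different from the empty category~$\emptyset$. We use the elementary theory of Hilbert modules as in \cite{lance}, which is valid over both fields (see \cite{kasparov}). For model categories we follow \cite{hovey,hirschhorn}, and \emph{combinatorial} means locally presentable and cofibrantly generated.

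\section{Hilbert modules and Morita equivalences}

\subsection{Modules and correspondences}
We write $A(x,y)$ for the space of morphisms $x\to y$ in a $\Cstar$-category~$A$. An approximate unit of $A(x,x)$ acts as an approximate unit on all morphisms into or out of~$x$. Every $*$-functor is contractive, and a faithful one is isometric. See \cite{mitchener} and \cite[\S2]{PM} for these facts.

Let $|A|$ be the $\Cstar$-algebra obtained by completing the algebra $\bigoplus_{x,y}A(x,y)$ of finitely supported matrices. Each object $x$ determines a multiplier projection $1_x$ of~$|A|$. These projections sum strictly to~$1$, and $1_y|A|1_x=A(x,y)$.

A \emph{Hilbert $A$-module} is a right Hilbert $|A|$-module~$E$. It is the closed span of the subspaces $E(x):=E1_x$. We write $\K$ and $\LL$ for compact and adjointable operators, and $\theta_{\eta,\xi}$ for the operator $\zeta\mapsto\eta\langle\xi,\zeta\rangle$. The modules $h_x:=1_x|A|$, and those isomorphic to them, are called \emph{representable}. We have
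\[
\K(h_x,E)=E(x),\qquad \K(h_x,h_y)=A(x,y).
\]
An \emph{embedding} of Hilbert modules is a module map which preserves inner products; it need not be adjointable. For closed submodules $E_0\subset E$ and $E_0'\subset E'$, the assignment $\theta_{\eta,\xi}\mapsto\theta_{\eta,\xi}$ gives an isometric inclusion $\K(E_0,E_0')\subset\K(E,E')$ compatible with composition and adjoints. We use these inclusions without further comment.

A \emph{proper correspondence} between $\Cstar$-algebras $A$ and $B$ is a Hilbert $B$-module $N$ with a nondegenerate $*$-homomorphism $A\to\K(N)$. Proper correspondences and their unitary isomorphisms form a bicategory $\Corr$, with composition given by the interior tensor product; see \cite{meyer}.

For a $*$-functor $F\colon A\to B$ and $x\in\ob A$, let $M_{F,x}\subset h_{Fx}$ be the closed span of $F(A(x,x))h_{Fx}$. Then
\[
M_F:=\bigoplus_{x\in\ob A}M_{F,x}
\]
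is a proper correspondence from $|A|$ to~$|B|$. The unitaries $M_F\otimes M_G\simeq M_{GF}$, $b\otimes m\mapsto G(b)m$, make $A\mapsto|A|$, $F\mapsto M_F$ a homomorphism of bicategories
\[
M\colon\Call\longrightarrow\Corr .
\]
We put $F_!E:=E\otimes_{|A|}M_F$. The functor $F_!$ preserves compact operators, the homomorphism $\K(E)\to\K(F_!E)$ is nondegenerate, and $F_!h_x=M_{F,x}$.

\subsection{Morita equivalences}\label{subsec:morita}

\begin{defi}
A $*$-functor $F\colon A\to B$ is a \emph{Morita equivalence} if:
\begin{itemize}
\item[(M1)] $F$ is faithful;
\item[(M2)] $F(a')\,b\,F(a)\in F(A(x,x'))$ for all $a\in A(x,x)$, $a'\in A(x',x')$ and $b\in B(Fx,Fx')$;
\item[(M3)] the closed ideal of $B$ generated by the image of $F$ is~$B$.
\end{itemize}
We denote the class of Morita equivalences by $\Weq$.
\end{defi}

For $\Cstar$-algebras these are the isomorphisms onto full hereditary subalgebras. The next lemma is standard (compare \cite[\S4]{PM}).

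\begin{lemma}\label{lem:weq}
A $*$-functor $F$ is a Morita equivalence if and only if $M_F$ is invertible in $\Corr$. Hence $\Weq$ has the two-out-of-three property and is closed under retracts. On $\Cone$ it is the class of Morita equivalences of \cite{DT}.
\end{lemma}

\begin{proof}
The space $\K(M_{F,x},M_{F,x'})$ is the closed span of the elements in (M2). So (M1) and (M2) say that $|A|\to\K(M_F)$ is bijective, while (M3) says that $M_F$ is full. Together they say that $M_F$ is an imprimitivity bimodule, and such bimodules are invertible.

Conversely, let $N$ be an inverse of~$M_F$. The composite of the first two maps in
\[
|A|\to\K(M_F)\to\K(M_F\otimes N)\to\K(M_F\otimes N\otimes M_F)
\]
is bijective, and so is the composite of the last two. Hence the first map is bijective. Moreover $M_F$ is full, because $N\otimes M_F$ is.

For $F$ in $\Cone$, conditions (M1) and (M2) mean that $F$ is fully faithful. Condition (M3) means that for each $y\in\ob B$ some finite sum $\sum b_i^*c_i$ with $b_i,c_i\in B(y,Fx_i)$ is invertible, that is, $y$ is a retract of a finite direct sum of objects~$Fx_i$. This is the notion used in \cite{DT}.
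\end{proof}

\subsection{Nondegenerate $*$-functors}
A subset $S$ of a $\Cstar$-algebra $D$ is \emph{generating} if $SD$ spans a dense subspace. We call $D$ \emph{$\kappa$-unital} if it has a generating set of cardinality at most~$\kappa$, or equivalently an approximate unit of cardinality at most~$\kappa$. Thus $\aleph_0$-unital means $\sigma$-unital. An object $x$ of a $\Cstar$-category $A$ is $\kappa$-unital if $A(x,x)$ is.

A Hilbert module $E$ is \emph{$\kappa$-generated} if at most $\kappa$ vectors generate it as a closed submodule. The generators can be chosen in the spaces $E(x)$, since a vector has only countably many nonzero components. The module $E$ is $\kappa$-generated if and only if $\K(E)$ is $\kappa$-unital. Indeed, generators $\xi_i$ give the generating set $\{\theta_{\xi_i,\xi_i}\}$. Conversely, approximate each member of a generating set by a sequence of finite rank operators; the vectors which occur generate~$E$. In particular each $F_!$ preserves $\kappa$-generated modules.

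\begin{defi}
A $*$-functor $F\colon A\to B$ is \emph{nondegenerate} if $F(A(x,x))$ is generating in $B(Fx,Fx)$ for all~$x$, that is, if $M_{F,x}=h_{Fx}$. We write $\Ckap$ for the category of those $\Cstar$-categories all of whose objects are $\kappa$-unital, with the nondegenerate $*$-functors as morphisms.
\end{defi}

A nondegenerate $*$-functor satisfies (M1) and (M2) if and only if it is fully faithful.

For a $\Cstar$-category $B$, let $\Gamma B$ have as objects the pairs $(y,E)$, where $y\in\ob B$ and $E\subset h_y$ is a $\kappa$-generated closed submodule. The morphisms $(y,E)\to(y',E')$ are the elements of $\K(E,E')\subset B(y,y')$. Then $\Gamma B$ belongs to $\Ckap$, and there is a $*$-functor $\varepsilon\colon\Gamma B\to B$, $(y,E)\mapsto y$. Note that
\begin{equation}\label{eq:cover}
\text{each $S\subset B(y,y)$ with $\#S\leq\kappa$ lies in $\K(E)$ for some $(y,E)\in\ob\Gamma B$;}
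\end{equation}
take the submodule generated by $S\cup S^*$.

\begin{lemma}\label{lem:gamma}
The construction $\Gamma$ is right adjoint to the inclusion $\Ckap\to\Call$. The counit is $\varepsilon$, and both the unit and the counit are Morita equivalences.
\end{lemma}

\begin{proof}
Let $A\in\Ckap$ and let $F\colon A\to B$ be any $*$-functor. A lift of $F$ along $\varepsilon$ is a choice of $\kappa$-generated submodules $E_x\subset h_{Fx}$ with $F(A(x,x'))\subset\K(E_x,E_{x'})$. It is nondegenerate if and only if $E_x=M_{F,x}$ for all~$x$, and this choice does define a lift. This proves the adjunction. The functor $\varepsilon$ satisfies (M1) and (M2) by construction, and (M3) by~\eqref{eq:cover}. The unit is a section of~$\varepsilon$, so it is a Morita equivalence too.
\end{proof}

We call a $\Cstar$-category \emph{$\kappa$-separable} if it has at most $\kappa$ objects and each Hom-space has a dense subset of cardinality at most~$\kappa$. Such categories belong to $\Ckap$, and their isomorphism classes form a set.

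\begin{prop}\label{prop:presentable}
The categories $\Call$ and $\Ckap$ are locally presentable. Colimits in $\Ckap$ are computed in $\Call$, and the functor $\ob$ preserves colimits.
\end{prop}

\begin{proof}
A colimit in $\Call$ is obtained from the algebraic colimit of linear $*$-categories by completing for the largest $\Cstar$-seminorm. This seminorm is finite because $*$-functors are contractive (see also \cite[Theorem~4.1]{bunke:nu}). The set of objects is the colimit of the sets of objects.

Let $(A_i)$ be a diagram in $\Ckap$, with colimit $(f_i\colon A_i\to A)$ in $\Call$. For $z=f_i(x)$, the submodule $E_z:=M_{f_i,x}\subset h_z$ does not depend on $(i,x)$, because the transition functors are nondegenerate. The subcategory of $A$ with Hom-spaces $\K(E_z,E_{z'})$ contains the images of all the~$f_i$, so it equals~$A$. Thus $E_z=h_z$. It follows that the $f_i$ are nondegenerate, that $A\in\Ckap$, and that a cocone of nondegenerate $*$-functors induces a nondegenerate $*$-functor on~$A$. So $A$ is also the colimit in $\Ckap$.

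Every $A\in\Call$ is the $\kappa^+$-filtered union of its $\kappa$-separable subcategories. If $A\in\Ckap$ we may restrict to those whose inclusion is nondegenerate. It remains to show that every $\kappa$-separable $D$ is $\kappa^+$-presentable in both categories.

A $\kappa^+$-filtered colimit $A=\operatorname{colim}A_i$ is computed on objects and Hom-spaces as a colimit of sets. Indeed, the norm of each morphism is attained at some stage, and so each Cauchy sequence lifts to some stage. Choose a dense $*$-subcategory $D_0\subset D$ of cardinality at most $\kappa$ which is linear over $\mathbb Q$ (over $\mathbb Q(i)$ if $\F=\C$). A $*$-functor out of $D$ is the same as a contractive $*$-functor out of~$D_0$, which consists of at most $\kappa$ data subject to at most $\kappa$ equations and norm inequalities. Hence $D$ is $\kappa^+$-presentable in $\Call$.

Now let the diagram lie in $\Ckap$, and let $f\colon D\to A_i$ become nondegenerate in~$A$. For each $x\in\ob D$ choose a generating set $S_x\subset A_i(fx,fx)$ of cardinality at most~$\kappa$. For $s\in S_x$ and $n\geq1$ there is an $e\in D(x,x)$ such that $\|s-f(e)s\|<1/n$ holds in~$A$. All these inequalities hold at a single stage~$A_j$. The images of the $S_x$ in $A_j$ are still generating, so $D\to A_j$ is nondegenerate. Hence $D$ is $\kappa^+$-presentable in $\Ckap$.
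\end{proof}

\section{Adjoining Hilbert modules}

In this section we study the $*$-functors which will be the trivial cofibrations.

\subsection{Linking categories}

\begin{defi}
Let $\bE=(E_s)_{s\in S}$ be a family of Hilbert $A$-modules. The \emph{linking category} $A[\bE]$ has object set $\ob A\sqcup S$, and its morphisms are the compact operators between the corresponding modules $h_x$ and~$E_s$. We denote the inclusion by $j\colon A\to A[\bE]$.
\end{defi}

The category $A[\bE]$ is generated by $A$ and the spaces $A[\bE](x,s)=E_s(x)$, because the operators $\eta\xi^*=\theta_{\eta,\xi}$ with $\xi\in E_s(x)$, $\eta\in E_t(x)$, $x\in\ob A$, span a dense subspace of $\K(E_s,E_t)$.

\begin{lemma}\label{lem:linking}
Up to isomorphism, the inclusions $j\colon A\to A[\bE]$ are exactly the nondegenerate Morita equivalences which are injective on objects.
\end{lemma}

\begin{proof}
The functor $j$ is fully faithful, and it satisfies (M3) by the preceding observation. Conversely, a nondegenerate Morita equivalence which is injective on objects is the inclusion of a full subcategory $A\subset B$ satisfying (M3). For $y\in\ob B$, let $E_y$ be the completion of $\bigoplus_{x\in\ob A}B(x,y)$ for the inner product $\xi^*\eta$. For $y\in\ob A$ this is~$h_y$. Composition defines a $*$-functor $B(y,z)\to\LL(E_y,E_z)$, which sends $\eta\xi^*$ to $\theta_{\eta,\xi}$ for $\xi\in B(x,y)$, $\eta\in B(x,z)$, $x\in\ob A$. By (M3) the products $\eta\xi^*$ span a dense subspace of $B(y,z)$. So a morphism $b\in B(y,z)$ which acts as zero satisfies $bB(y,y)=0$ and vanishes. Thus the $*$-functor is isometric, and its image is $\K(E_y,E_z)$.
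\end{proof}

\begin{lemma}\label{lem:extension}
Let $G\colon A\to D$ be any $*$-functor. The extensions $H\colon A[\bE]\to D$ of $G$ correspond bijectively to the families of objects $d_s\in\ob D$ and embeddings $v_s\colon G_!E_s\to h_{d_s}$, by the formulas
\[
d_s=Hs,\qquad v_s(\xi\otimes m)=H(\xi)m\qquad(\xi\in E_s(x),\ m\in M_{G,x}).
\]
The extension $H$ is nondegenerate if and only if $G$ is nondegenerate and all the $v_s$ are unitary.
\end{lemma}

\begin{proof}
Given $H$, we have $\langle H(\xi)m,H(\eta)n\rangle=\langle m,G(\langle\xi,\eta\rangle)n\rangle$, so $v_s$ is a well-defined embedding. If $(e_\lambda)$ is an approximate unit of $A(x,x)$, then
\[
H(\xi)=\lim H(\xi)G(e_\lambda)=\lim v_s(\xi\otimes G(e_\lambda)).
\]
Hence the $v_s$ determine $H$ on generators.

Conversely, let $(d_s,v_s)$ be given. Apply $G_!$ to a morphism of $A[\bE]$. Through the embeddings $v_s$ and $G_!h_x=M_{G,x}\subset h_{Gx}$, the resulting compact operator becomes a compact operator between representable $D$-modules, that is, a morphism of~$D$. This defines a $*$-functor $H$ which extends $G$ and satisfies the formulas. Finally, $M_{H,s}$ is the image of~$v_s$, which proves the last claim.
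\end{proof}

Taking for $H$ the identity of $A[\bE]$, we obtain unitaries
\begin{equation}\label{eq:represent}
j_!E_s\simeq h_s .
\end{equation}

\begin{cor}\label{cor:pushout}
For every $*$-functor $F\colon A\to C$ there is a pushout square in $\Call$
\[
\xymatrix{A\ar[r]^-F\ar[d]_j & C\ar[d]^j\\ A[\bE]\ar[r]^-{\widetilde F} & C[F_!\bE]\,.}
\]
\end{cor}

\begin{proof}
Let $\widetilde F$ be the extension of $jF$ given by the unitaries $(jF)_!E_s\simeq j_!F_!E_s\simeq h_s$. Fix $G\colon C\to D$. By Lemma~\ref{lem:extension}, the extensions $L$ of $G$ to $C[F_!\bE]$ and the extensions of $GF$ to $A[\bE]$ are both classified by the embeddings of the modules $G_!F_!E_s\simeq(GF)_!E_s$ into modules~$h_{d_s}$. The resulting bijection is $L\mapsto L\widetilde F$, because
\[
L(\widetilde F\xi)\,G(\gamma)m=L(\xi\otimes\gamma)m
\]
for $\xi\in E_s(x)$, $\gamma\in M_{F,x}(c)$ and $m\in M_{G,c}$.
\end{proof}

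\subsection{Saturation}
A \emph{Gram matrix} $g$ over $A$ consists of a subset $I\subset\kappa$, objects $(x_i)_{i\in I}$, and morphisms $g_{ik}\in A(x_k,x_i)$ such that all finite principal submatrices of $(g_{ik})$ are positive. Let $E_g$ be the separated completion of the algebraic direct sum of the $h_{x_i}$ for the form $\sum a_i^*g_{ik}b_k$. An approximate unit of $A(x_i,x_i)$, placed in the $i$th summand, converges to a vector $\xi^g_i\in E_g(x_i)$. These vectors generate $E_g$ and satisfy $\langle\xi_i^g,\xi_k^g\rangle=g_{ik}$, and these two properties characterize~$E_g$. It follows that the modules $E_g$ are, up to isomorphism, exactly the $\kappa$-generated ones, and that for each $*$-functor $F$ there is a canonical unitary
\begin{equation}\label{eq:gram}
F_!E_g\simeq E_{Fg}.
\end{equation}

\begin{lemma}\label{lem:small}
Every $\kappa$-generated Hilbert $A$-module is isomorphic to $i_!E$, where $i\colon D\to A$ is the inclusion of a $\kappa$-separable subcategory and $E$ is a $\kappa$-generated Hilbert $D$-module. If $A\in\Ckap$, then $i$ can be chosen nondegenerate.
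\end{lemma}

\begin{proof}
Write the module as $E_g$, choose $D$ so that it contains the entries of~$g$, and apply~\eqref{eq:gram}. If $A\in\Ckap$, add to $D$ a generating set of size at most $\kappa$ at each of its objects.
\end{proof}

\begin{defi}
A $\Cstar$-category is \emph{saturated} if every $\kappa$-generated Hilbert module over it is representable. The \emph{saturation} of $A$ is $A^{\sat}:=A[(E_g)_g]$, where $g$ runs through the set of Gram matrices over~$A$.
\end{defi}

\begin{lemma}\label{lem:sat}
The category $A^{\sat}$ is saturated. Saturation is an endofunctor of $\Call$ and of $\Ckap$, and $j\colon A\to A^{\sat}$ is natural.
\end{lemma}

\begin{proof}
Since $j$ is a Morita equivalence, every Hilbert $A^{\sat}$-module has the form $j_!E$, and $\K(j_!E)\simeq\K(E)$. If it is $\kappa$-generated, then $E\simeq E_g$ for some~$g$, and $j_!E\simeq h_g$ by~\eqref{eq:represent}.

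By Lemma~\ref{lem:extension}, \eqref{eq:represent} and~\eqref{eq:gram}, a $*$-functor $F\colon A\to B$ extends to a $*$-functor $F^{\sat}$ with $g\mapsto Fg$ and $\xi_i^g\mapsto\xi_i^{Fg}$. It is nondegenerate if $F$ is. The construction is strictly functorial because $A$ and the $\xi_i^g$ generate~$A^{\sat}$.
\end{proof}

\section{The Morita model structures}

Throughout this section $\cC$ denotes either $\Call$ or $\Ckap$. We treat both cases at once.

\subsection{The Morita models}

\begin{defi}
Let $\Cof$ be the class of morphisms $F\colon A\to B$ of $\cC$ which are nondegenerate and injective on objects, and for which every object of $B$ outside the image is $\kappa$-unital.

Let $\Surj$ be the class of morphisms $p\colon X\to Y$ of $\cC$ which satisfy (M1), (M2) and the following condition:
\begin{itemize}
\item[(S)] for each $y\in\ob Y$ and each $S\subset Y(y,y)$ with $\#S\leq\kappa$, there is an $x\in\ob X$ with $px=y$ and $S\subset p(X(x,x))$.
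\end{itemize}
\end{defi}

Condition (S) implies (M3), so $\Surj\subset\Weq$. In $\Ckap$, the class $\Cof$ consists of all the morphisms injective on objects, and $\Surj$ consists of the fully faithful ones which are surjective on objects.

\begin{defi}
Let $I$ be a set of representatives for the members of $\Cof$ with $\kappa$-separable source and target. Let $J$ be a set of representatives for the inclusions $D\to D[E]$, where $D$ is $\kappa$-separable and $E$ is a single $\kappa$-generated Hilbert $D$-module.
\end{defi}

\begin{thm}\label{thm:model}
The category $\cC$ has a combinatorial model structure with weak equivalences $\Weq$, cofibrations $\Cof$ and trivial fibrations $\Surj$. The sets $I$ and $J$ generate the cofibrations and the trivial cofibrations.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:model}}
We first show that $(\Cof,\Surj)$ is a weak factorization system generated by~$I$.

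\begin{lemma}\label{lem:factor}
Every morphism of $\cC$ factors as a member of $\Cof$ followed by a member of $\Surj$. The class $\Cof$ is closed under retracts.
\end{lemma}

\begin{proof}
Let $F\colon A\to B$ be a morphism of $\Call$. Define $C$ to have the object set $\ob A\sqcup\ob\Gamma B$. Attach the module $M_{F,x}\subset h_{Fx}$ to $x\in\ob A$ and the module $E\subset h_y$ to $(y,E)$, and take the compact operators as morphisms. Then $F$ factors as $A\to C\to B$. The first $*$-functor lies in $\Cof$, and the second lies in $\Surj$ by~\eqref{eq:cover}. In $\Ckap$, use instead the object set $\ob A\sqcup\ob B$ and the modules $h_{Fx}$ and~$h_y$.

Now let $F\colon A\to B$ be a retract of a member $F'\colon A'\to B'$ of $\Cof$, with sections $i$ and retractions~$r$. Clearly $F$ is injective on objects. For $b\in B(Fx,Fx)$, the element $i(b)$ lies in the closed right ideal generated by $F'(A'(ix,ix))$. Applying $r$ shows that $F$ is nondegenerate. If $z$ is not in the image of~$F$, then $iz$ is not in the image of~$F'$, since $iz=F'x'$ would give $z=Frx'$. So $B(z,z)$ is a quotient of the $\kappa$-unital algebra $B'(iz,iz)$, and is $\kappa$-unital.
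\end{proof}

\begin{lemma}\label{lem:lift}
The members of $\Cof$ have the left lifting property with respect to $\Surj$.
\end{lemma}

\begin{proof}
Let $F\colon A\to B$ lie in $\Cof$, let $p\colon X\to Y$ lie in $\Surj$, and let $U\colon A\to X$ and $V\colon B\to Y$ satisfy $pU=VF$. For each $z\in\ob B$ we choose a generating set $S_z\subset B(z,z)$ and an object $Lz$ over $Vz$ such that
\[
V(S_z)\subset p\big(X(Lz,Lz)\big).
\]
If $z=Fx$, take $S_z=F(A(x,x))$ and $Lz=Ux$. Otherwise take $S_z$ of cardinality at most $\kappa$ and use~(S).

The space $B(z,z')$ is the closed span of $S_{z'}B(z,z')S_z^*$. By (M1) and (M2), $V$ therefore maps it into the closed subspace $p(X(Lz,Lz'))$. Since $p$ is faithful, there is a unique $*$-functor $L$ with the chosen values on objects and with $pL=V$, and it satisfies $LF=U$. In $\Ckap$ the functor $p$ is fully faithful and $V$ is nondegenerate, so $L$ is nondegenerate.
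\end{proof}

\begin{lemma}\label{lem:Iinj}
A morphism $p\colon X\to Y$ of $\cC$ with the right lifting property with respect to $I$ lies in $\Surj$.
\end{lemma}

\begin{proof}
By a \emph{test algebra} at an object we mean a $\kappa$-separable subalgebra of its endomorphism algebra, whose inclusion is required to be nondegenerate if $\cC=\Ckap$. Any $\kappa$ endomorphisms lie in a test algebra.

To prove (S), choose a test algebra $D\subset Y(y,y)$ containing $S$ and lift against $\emptyset\to D$.

To prove (M1), it suffices to consider $a\in X(x,x)$ with $p(a)=0$. Choose a test algebra $D$ containing~$a$. The surjection $D\to p(D)$ lies in $\Cof$. Lifting against it gives a $*$-functor $L$ with $a=L(p(a))=0$.

To prove (M2), let $c=p(a')\,b\,p(a)$ with $a\in X(x,x)$, $a'\in X(x',x')$ and $b\in Y(px,px')$. Choose test algebras $D\ni a$ and $D'\ni a'$. Let $B$ be the $\Cstar$-category with two distinct objects, lying over $px$ and $px'$, whose Hom-spaces are generated inside those of $Y$ by $p(D)$ at the first object, $p(D')$ at the second, and the morphism $c$ from the first to the second. It is $\kappa$-separable. Approximate units of $D$ and $D'$ act as approximate units on these generators, so $D\sqcup D'\to B$ lies in $\Cof$. Lifting against it shows that $c\in p(X(x,x'))$.

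If $\cC=\Ckap$, all the $*$-functors in these three lifting problems are nondegenerate, as required.
\end{proof}

By these lemmas, $\Surj$ is exactly the class of $I$-injective morphisms. By the retract argument, $\Cof$ is exactly the class of morphisms with the left lifting property with respect to $\Surj$.

\begin{prop}\label{prop:Jcell}
The class $\Cof\cap\Weq$ consists of the inclusions $A\to A[\bE]$ with all the $E_s$ $\kappa$-generated, up to isomorphism. It coincides with the class of relative $J$-cell complexes.
\end{prop}

\begin{proof}
The first claim is Lemma~\ref{lem:linking}, since $\K(E_s)$ is $\kappa$-unital if and only if $E_s$ is $\kappa$-generated. By Corollary~\ref{cor:pushout} the class is closed under pushouts. It is also closed under transfinite composition: the colimit of a chain of full subcategories is their union, and (M3) passes to the union. So it contains the relative $J$-cell complexes.

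Conversely, given $A\to A[\bE]$, use Lemma~\ref{lem:small} to write $E_s\simeq(i_s)_!E_s^0$, with $i_s\colon D_s\to A$ in $\cC$ and $D_s\to D_s[E_s^0]$ in~$J$. By Corollary~\ref{cor:pushout}, $A\to A[\bE]$ is the pushout of $\bigsqcup D_s\to\bigsqcup D_s[E_s^0]$ along $(i_s)\colon\bigsqcup D_s\to A$. Hence it is a relative $J$-cell complex.
\end{proof}

Define the fibrations to be the $J$-injective morphisms. By Proposition~\ref{prop:Jcell} they have the right lifting property with respect to $\Cof\cap\Weq$. Since $\cC$ is locally presentable, it is bicomplete, and the small object argument factors every morphism as a member of $\Cof\cap\Weq$ followed by a fibration. Every member of $\Surj$ is a fibration and a weak equivalence. Conversely, let $f$ be a fibration in $\Weq$, and write $f=pi$ with $i\in\Cof$ and $p\in\Surj$. Then $i\in\Weq$ by Lemma~\ref{lem:weq}. Hence $f$ lifts against $i$ and is a retract of~$p$, so $f\in\Surj$. Together with Lemma~\ref{lem:weq} this establishes all the axioms, and Theorem~\ref{thm:model} is proved.\qed

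\begin{cor}\label{cor:quillen}
The inclusion $\Ckap\to\Call$ is a left Quillen equivalence. The inclusion $\Cone\to\Ckap$ is a left Quillen functor for the Morita model of \cite{DT}.
\end{cor}

\begin{proof}
Both inclusions preserve cofibrations and weak equivalences. For the first statement use Lemma~\ref{lem:gamma}. For the second, note that a nondegenerate $*$-homomorphism out of a unital algebra has unital target and preserves the unit. So $\Cone$ is a full subcategory of $\Ckap$, and passing to the full subcategory of unital objects is a right adjoint.
\end{proof}

\subsection{Fibrant objects}

\begin{prop}\label{prop:fibrant}
An object $A$ of $\Call$ is fibrant if and only if every $\kappa$-generated Hilbert $A$-module embeds into some~$h_x$. An object of $\Ckap$ is fibrant if and only if it is saturated. In both categories, $j\colon A\to A^{\sat}$ is a functorial fibrant replacement.
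\end{prop}

\begin{proof}
In any model category, an object is fibrant if and only if every trivial cofibration out of it has a retraction. By Lemma~\ref{lem:extension}, a retraction of $A\to A[\bE]$ is a family of embeddings $E_s\to h_{x_s}$, and it is nondegenerate precisely when these are unitary. Now apply Proposition~\ref{prop:Jcell} and Lemma~\ref{lem:sat}.
\end{proof}

\subsection{The unitary model}
A morphism $F\colon A\to B$ of $\Ckap$ is a \emph{unitary equivalence} if it is fully faithful and every $h_y$, $y\in\ob B$, is isomorphic to some~$h_{Fx}$. On $\Cone$ this is the notion of~\cite{ivo}.

\begin{prop}\label{prop:unitary}
There is a combinatorial model structure on $\Ckap$ whose weak equivalences are the unitary equivalences and whose cofibrations are the morphisms injective on objects. Every object is fibrant.
\end{prop}

\begin{proof}
A unitary equivalence satisfies (M3). Indeed, if $u\colon h_{Fx}\to h_y$ is unitary, then a positive $b\in B(y,y)$ equals $cc^*$ with $c=b^{1/2}u\in B(Fx,y)$. Let $\rho(A)$ be the set of isomorphism classes of representable $A$-modules. Then $\rho$ is a functor on $\Ckap$ which takes Morita equivalences to injections, and the unitary equivalences are the Morita equivalences $F$ with $\rho(F)$ bijective. So they have the two-out-of-three property, are closed under retracts, and include $\Surj$.

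By \eqref{eq:represent}, the unitary equivalences in $\Cof$ are the inclusions $A\to A[\bE]$ with all the $E_s$ representable. This class is closed under transfinite composition. It is closed under pushouts in $\Ckap$, because $F_!h_x=h_{Fx}$ for nondegenerate~$F$. Each module $h_x$ has the form $i_!D$, where $i\colon D\to A(x,x)$ is the nondegenerate inclusion of a $\kappa$-separable subalgebra. As in Proposition~\ref{prop:Jcell}, the class therefore consists of the relative cell complexes on the inclusions $D\to D[D]$, with $D$ a $\kappa$-separable algebra. The last paragraph of the proof of Theorem~\ref{thm:model} now applies unchanged. Every trivial cofibration has a retraction by Lemma~\ref{lem:extension}, so every object is fibrant.
\end{proof}

\section{Symmetric monoidal structure}

The maximal tensor product $A\otimes B$ has the object set $\ob A\times\ob B$. Its Hom-spaces are the completions of the algebraic tensor products $A(x,x')\odot B(y,y')$ for the largest $\Cstar$-norm. This is a symmetric monoidal structure on $\Call$ with unit~$\F$; see \cite{BEL}, and \cite{ivo} for the unital case. It restricts to $\Ckap$, because elementary tensors of members of two generating sets form a generating set.

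We first construct an internal Hom. Let $A,B\in\Ckap$. A \emph{multiplier functor} $F$ from $A$ to $B$ consists of a map $x\mapsto Fx$ on objects and a $*$-functor $A(x,x')\to\LL(h_{Fx},h_{Fx'})$ such that each $A(x,x)$ acts nondegenerately on~$h_{Fx}$. Let $\Loc(A,B)$ be the $\Cstar$-category whose objects are the multiplier functors. Its morphisms $F\to G$ are the bounded natural families $T_x\in\LL(h_{Fx},h_{Gx})$ which are \emph{locally compact}, meaning that $T_{x'}F(a)=G(a)T_x$ is compact for all $a\in A(x,x')$. Let
\[
[A,B]\subset\Gamma\Loc(A,B)
\]
be the full subcategory of those objects $(F,E)$ whose endomorphism algebra acts nondegenerately on every~$h_{Fx}$.

\begin{lemma}\label{lem:closed}
The functor $[A,-]$ is right adjoint to $-\otimes A$ on $\Ckap$.
\end{lemma}

\begin{proof}
Let $\Phi\colon X\otimes A\to B$ be nondegenerate. Let $z\in\ob X$ and $x\in\ob A$, and let $(e_\lambda)$ and $(f_\mu)$ be approximate units of $X(z,z)$ and $A(x,x)$. For $a\in A(x,x')$ and $c\in X(z,z')$, define operators on $h_{\Phi(z,x)}$ by the strong limits
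\[
F_z(a):=\lim\Phi(e_\lambda\otimes a),\qquad\Psi(c)_x:=\lim\Phi(c\otimes f_\mu).
\]
The limits exist because the nets are bounded and converge on the vectors $\Phi(c'\otimes a')m$, which span a dense subspace. On these vectors one checks that $F_z$ is a multiplier functor, that $\Psi$ respects composition and adjoints, and that
\begin{equation}\label{eq:Phi}
\Psi(c)_{x'}F_z(a)=\Phi(c\otimes a)=F_{z'}(a)\Psi(c)_x .
\end{equation}
Thus $\Psi\colon X\to\Loc(A,B)$, $z\mapsto F_z$, is a $*$-functor with the following property:
\begin{itemize}
\item[$(*)$] $\Psi(X(z,z))$ acts nondegenerately on $h_{F_zx}$ for all $z$ and~$x$.
\end{itemize}
Conversely, if a $*$-functor $\Psi$ satisfies $(*)$, then \eqref{eq:Phi} defines a nondegenerate $*$-functor $\Phi$ on $X\otimes A$. The two constructions are mutually inverse and natural in~$X$.

By Lemma~\ref{lem:gamma}, the $*$-functors $X\to\Loc(A,B)$ correspond to the nondegenerate $*$-functors $X\to\Gamma\Loc(A,B)$. A subalgebra acts nondegenerately if and only if the hereditary subalgebra it generates does. So $(*)$ holds if and only if the corresponding functor takes values in $[A,B]$.
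\end{proof}

\begin{lemma}\label{lem:tensor}
Let $j\colon A\to A[\bE]$ be a trivial cofibration in $\Ckap$, for the Morita model or for the unitary model. Then so is $j\otimes C$, for every $C\in\Ckap$.
\end{lemma}

\begin{proof}
The main point is that $j\otimes C$ is faithful. If $(g_{ik})$ and $(g'_{ik})$ are finite positive matrices over $A$ and over~$C$, then $\sum g_{ik}\otimes g'_{ik}$ is positive in $|A\otimes C|$, as one sees by factoring both matrices. For a Hilbert $A$-module $E$ and $z\in\ob C$, the form
\[
\langle\xi\otimes c,\eta\otimes d\rangle:=\langle\xi,\eta\rangle\otimes c^*d
\]
on $\bigoplus_{x,w}E(x)\odot C(w,z)$ is therefore positive. Let $E\boxtimes z$ be the resulting Hilbert $A\otimes C$-module. The same positivity shows that $T\in\LL(E,E')$ and $c\in C(z,z')$ define an adjointable operator $T\otimes c\colon E\boxtimes z\to E'\boxtimes z'$ of norm at most $\|T\|\|c\|$.

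In this way $A[\bE]\otimes C$ acts on Hilbert $A\otimes C$-modules. We have $h_x\boxtimes z=h_{(x,z)}$, and the composite of this action with $j\otimes C$ is the isometric action of $A\otimes C$ on its representable modules. Hence $j\otimes C$ is isometric. It has dense image on each Hom-space, so it is fully faithful.

The endomorphism algebra of $(s,z)$ is the closed span of the products $(\eta\otimes c)(\xi\otimes d)^*$ with $\xi,\eta\in E_s(x)$ and $c,d\in C(z,z)$. This gives (M3). Finally, a unitary $u\colon h_x\to h_s$ of $A[\bE]$-modules gives a unitary $u\otimes1\colon h_{(x,z)}\to h_{(s,z)}$, which settles the unitary case.
\end{proof}

\begin{prop}\label{prop:monoidal}
The Morita model and the unitary model on $\Ckap$ are symmetric monoidal model categories for the maximal tensor product.
\end{prop}

\begin{proof}
The monoidal structure is closed by Lemma~\ref{lem:closed}, and its unit is cofibrant. For the pushout-product axiom we argue as in \cite{DT}. Let $F\colon A\to B$ and $F'\colon A'\to B'$ be cofibrations, with pushout-product $P\to B\otimes B'$. On objects this is the pushout-product of two injections of sets, so it is a cofibration. If $F$ is trivial, then $F\otimes A'$ and $F\otimes B'$ are trivial cofibrations by Lemma~\ref{lem:tensor}. So is $A\otimes B'\to P$, being a pushout of $F\otimes A'$. By two-out-of-three, $P\to B\otimes B'$ is a weak equivalence.
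\end{proof}

\section{Simplicial structure}

Let $\pi\colon\sSet\to\Cone$ send a simplicial set to the maximal $\Cstar$-category of its fundamental groupoid. It is a left Quillen functor for the unitary model \cite[Prop.~3.21]{ivo}. It is strong symmetric monoidal, because the fundamental groupoid preserves finite products and a unitary representation of a product of groupoids is given by commuting representations of the factors. For $A\in\Ckap$ we put $A\otimes K:=A\otimes\pi K$.

\begin{prop}\label{prop:simplicial}
With this action, the Morita model and the unitary model on $\Ckap$ are simplicial. The mapping complex $\Map(A,B)$ is the nerve of the groupoid whose objects are the nondegenerate $*$-functors $A\to B$ and whose morphisms $F\to G$ are the natural families of unitaries $h_{Fx}\to h_{Gx}$.
\end{prop}

\begin{proof}
The composite $\sSet\to\Cone\to\Ckap$ is a strong symmetric monoidal left Quillen functor for both models. So the first claim follows from Proposition~\ref{prop:monoidal}.

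The category $\pi\Delta^n$ has $n+1$ objects and is freely generated by a chain of $n$ unitaries. By the proof of Lemma~\ref{lem:closed}, a nondegenerate $*$-functor $A\otimes\pi\Delta^n\to B$ is a chain of $n$ natural unitary isomorphisms between multiplier functors whose identity transformations are locally compact. Such multiplier functors are precisely the nondegenerate $*$-functors $A\to B$.
\end{proof}

\section{Bousfield localization}

\begin{prop}\label{prop:bousfield}
The Morita model on $\Ckap$ is the left Bousfield localization of the unitary model at the set~$J$.
\end{prop}

\begin{proof}
The two models have the same cofibrations and the same enrichment. In the unitary model all objects are fibrant and cofibrant, so $\Map$ computes its homotopy function complexes. For $j\in J$ and any $B$, the map $\Map(j,B)$ is a Kan fibration. If $B$ is Morita fibrant, this fibration is trivial. Conversely, if it is trivial for all $j\in J$, then it is surjective on vertices, and so $B$ is Morita fibrant. Thus the $J$-local objects are the Morita fibrant ones.

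It follows that $F$ is a $J$-local equivalence if and only if $\Map(F,B)$ is a weak equivalence for all Morita fibrant~$B$. The Morita model is simplicial and all its objects are cofibrant, so this holds if and only if $F\in\Weq$.
\end{proof}

\section{The Morita homotopy category}

\subsection{Morphisms}
All $2$-arrows of $\Corr$ are invertible, so we may regard it as an $\infty$-category.

\begin{thm}\label{thm:corr}
The homomorphism $M$ induces equivalences of $\infty$-categories
\[
\Ckap[\Weq^{-1}]\simeq\Call[\Weq^{-1}]\simeq\Corr .
\]
In particular, $\Hom_{\Ho(\Call)}(A,B)$ is the set of isomorphism classes of proper correspondences from $|A|$ to~$|B|$.
\end{thm}

\begin{proof}
The first equivalence is induced by the inclusion and follows from Lemma~\ref{lem:gamma}. By Proposition~\ref{prop:fibrant}, we may further restrict to the saturated objects of $\Ckap$, which are the fibrant and cofibrant ones. For a simplicial model category, the localization at the weak equivalences is the simplicial category of fibrant and cofibrant objects; see \cite{DK} and \cite[Theorem~1.3.4.20]{HA}. By Proposition~\ref{prop:simplicial} this is, in our case, the $2$-category $\mathcal S$ of saturated objects, nondegenerate $*$-functors and natural unitaries.

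For nondegenerate $F$ and $G$ we have $M_F=\bigoplus_xh_{Fx}$, and the isomorphisms of correspondences $M_F\simeq M_G$ are exactly the natural families of unitaries $h_{Fx}\to h_{Gx}$. This identification respects horizontal composition, since $H_!$ is the extension to multipliers of a nondegenerate $*$-functor~$H$. So $M$ extends to a homomorphism $\mathcal S\to\Corr$ which is bijective on $2$-arrows. We must show that it is essentially surjective on $1$-arrows and on objects.

Let $N$ be a proper correspondence from $|A|$ to $|B|$, with $A,B\in\mathcal S$. The $\kappa$-unital algebra $A(x,x)$ maps nondegenerately to $\K(1_xN)$, so $1_xN$ is $\kappa$-generated. As $B$ is saturated, we can choose objects $Fx$ and unitaries $1_xN\simeq h_{Fx}$. The left action then defines a nondegenerate $*$-functor $F$ with $M_F\simeq N$. Finally, every $\Cstar$-algebra $B$ is equivalent in $\Corr$ to $|(\Gamma B)^{\sat}|$.
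\end{proof}

\begin{cor}\label{cor:unital}
The Morita homotopy category of \cite{DT} embeds fully faithfully into $\Ho(\Ckap)\simeq\Ho(\Call)$.
\end{cor}

\begin{proof}
Let $A,B\in\Cone$, and let $N$ be a proper correspondence from $|A|$ to~$|B|$. The identity of each $1_xN$ is compact, so $1_xN$ is a direct summand of a finite sum of representable modules. Hence the isomorphism classes of proper correspondences are the unitary isomorphism classes of unital $*$-functors from $A$ to the completion of $B$ under finite direct sums and retracts. By \cite[Theorem~1.4]{DT} these are the morphisms $A\to B$ in the unital Morita homotopy category.
\end{proof}

\subsection{Picard groups}
The invertible proper correspondences are the imprimitivity bimodules, and $\Pic(A)$ is the group of isomorphism classes of imprimitivity $A$-$A$-bimodules \cite{BGR}. So Theorem~\ref{thm:corr} extends \cite[Proposition~1.2]{DT} to all $\Cstar$-algebras.

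\begin{cor}\label{cor:pic}
Two $\Cstar$-algebras are isomorphic in $\Ho(\Call)$ if and only if they are Morita--Rieffel equivalent. For every $\Cstar$-algebra $A$ we have $\Aut_{\Ho(\Call)}(A)\simeq\Pic(A)$.\qed
\end{cor}

\begin{remark}
Similarly, $\Hom_{\Ho(\Call)}(\F,A)$ is the Murray--von Neumann monoid of~$A$. For non-unital $A$ its group completion need not be $K_0(A)$, as the complex algebra $C_0(\R^2)$ shows. So the formula of \cite{DT} which co-represents $K_0$ by $\F$ does require a unit.
\end{remark}

\subsection{Limits and internal Homs}

\begin{cor}\label{cor:presentable}
The bicategory $\Corr$ is a presentable $\infty$-category. It has a closed symmetric monoidal structure, given on objects by the maximal tensor product. If $A$ and $B$ are $\kappa$-unital, their internal Hom is the $\Cstar$-algebra $|[A,B^{\sat}]|$.
\end{cor}

\begin{proof}
The $\infty$-category underlying a combinatorial simplicial model category is presentable \cite[Proposition~A.3.7.6]{HTT}. That of a symmetric monoidal model category is closed symmetric monoidal, with the derived tensor product and the derived internal Hom; see \cite[\S4.3]{hovey} and \cite[\S4.1.7]{HA}. We apply this to $\Ckap$, in which all objects are cofibrant.

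For $\kappa\leq\kappa'$, the inclusion of $\Ckap$ into $\mathsf{C}^*_{\kappa'}\mathsf{cat}$ is strong symmetric monoidal, and it induces an equivalence of localizations by Theorem~\ref{thm:corr}. So the structure on $\Corr$ does not depend on~$\kappa$. Any two $\Cstar$-algebras lie in $\Ckap$ for large~$\kappa$, hence their product in $\Corr$ is their maximal tensor product.
\end{proof}

\begin{example}
Take $\kappa=\aleph_0$. A stable $\Cstar$-algebra $B$ is fibrant in $\Call$: by Kasparov's stabilization theorem \cite{kasparov}, every countably generated Hilbert $B$-module embeds into $\ell^2(B)\simeq B$. Products of fibrant objects are homotopy products. Hence the categorical product in $\Corr$ of any family $(A_i)$ is the algebra of bounded families
\[
\prod_i\big(A_i\otimes\K(\ell^2)\big).
\]
By contrast, in the bicategory of all correspondences the categorical product is the $c_0$-direct sum~\cite{AM}.
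\end{example}

\section{Obstructions}\label{sec:obstructions}

In this section we prove Theorem~\ref{thm:main3}. Parts (i) and (ii) follow from a cardinality argument. Part (iii) rests on the incompatibility of free products with unitary isomorphisms, which was observed in the bicategorical setting in \cite[\S3]{AM}.

\subsection{Proof of Theorem~\ref{thm:main3}(i) and (ii)}
Let $\cC$ be any of the three categories in the statement, and suppose that it has a Morita model structure. Choose a fibrant replacement $\F\to R$. Let $\lambda$ be an infinite cardinal larger than the cardinality of the set of morphisms of~$R$, and put $H=\ell^2(\lambda)$. The diagonal representation gives a diagram in $\cC$
\[
c_0(\lambda)\stackrel{\delta}{\longrightarrow}B\longleftarrow\F
\]
in which $\delta$ is faithful and the second arrow is a Morita equivalence. Here $B=\K(H)$ if $\cC$ is the category of $\Cstar$-algebras, and $B$ is the linking category $\F[H]$ otherwise.

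Let $q\colon X\to c_0(\lambda)$ be any Morita equivalence in $\cC$ with $X$ cofibrant. The resulting morphism $X\to R$ of $\Ho(\cC)$ is represented by a morphism $f$ of~$\cC$. Since $M$ inverts Morita equivalences, we have $M_f\simeq M_q\otimes M_\delta\otimes N$ for an imprimitivity bimodule~$N$. All three factors have faithful left actions, so $f$ is faithful. By the choice of~$\lambda$, no endomorphism algebra of $X$ is isomorphic to~$c_0(\lambda)$.

In particular we cannot take $X=c_0(\lambda)$, which proves~(ii). For (i), note that $X$ has an object~$x$ by (M3). If $q$ is nondegenerate, it is fully faithful, so $X(x,x)\simeq c_0(\lambda)$. If $X$ is a $\Cstar$-algebra, then $q(X)$ is a full hereditary subalgebra of a commutative algebra, so again $X\simeq c_0(\lambda)$. In both cases we have a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:main3}(iii)}

\begin{lemma}\label{lem:cylinder}
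Let $T$ be an endofunctor of $\Call$ which preserves pushouts. Let $p\colon T\to\id$ be a natural transformation whose components are Morita equivalences, and let $i_0,i_1\colon\id\to T$ be natural sections of~$p$. Then $i_0=i_1$.
\end{lemma}

\begin{proof}
Let $t_k\in\ob T(0)$ be the image of the unique object of $0$ under~$i_k$, and suppose that $t_0\neq t_1$. All morphisms of $T(0)$ are zero, because $p$ is faithful. Since $0$ is a retract of~$\F$, we may regard $t_0$ and $t_1$ as distinct objects of $T(\F)$. Put $e_k:=i_k(1)\in T(\F)(t_k,t_k)$, so that $p(e_k)=1$. By (M2) there is a $u\in T(\F)(t_0,t_1)$ with $p(u)=1$.

Consider the free product $P=\F\sqcup_0\F$. Then $T(P)=T(\F)\sqcup_{T(0)}T(\F)$, and we mark the two copies of $T(\F)$ by primes. The element
\[
w:=(u')^*u''-e_0'e_0''\in T(P)(t_0,t_0)
\]
satisfies $p(w)=0$ by naturality. Hence $w=0$.

On the other hand, put $s(t_1)=-1$ and $s(t)=1$ for all other objects $t$ of $T(\F)$. The formula $\chi(a):=s(t)s(t')p(a)$, for $a\in T(\F)(t,t')$, defines a $*$-functor $\chi\colon T(\F)\to\F$. It agrees with $p$ on $T(0)$. So $p$ on the first copy and $\chi$ on the second define a $*$-functor $T(P)\to\F$, and this functor sends $w$ to~$-2$. This contradiction shows that $t_0=t_1$.

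Every object of a $\Cstar$-category $A$ is the image of a $*$-functor $0\to A$. By naturality, $i_0$ and $i_1$ therefore agree on objects. They agree on morphisms because $pi_0=pi_1$ and $p$ is faithful.
\end{proof}

First take $T=-\otimes\pi\Delta^1$, which doubles every object. The evident $p$, $i_0$ and $i_1$ are as in the lemma, and $i_0\neq i_1$. So $T$ does not preserve pushouts. Hence the maximal tensor product is not closed on $\Call$, and it is not part of any monoidal model structure.

Now suppose that some Morita model structure on $\Call$ is simplicial, and let $T$ be the tensor with $\Delta^1$ for this structure. It is a left adjoint. The projection $p\colon TA\to A$ is a simplicial homotopy equivalence. Simplicially homotopic maps are equal in the homotopy category, as one sees by precomposing with a cofibrant replacement. So $p$ is a weak equivalence for every~$A$, cofibrant or not. By Lemma~\ref{lem:cylinder}, the two ends of the cylinder $TA$ coincide. Consequently, if $Y$ is fibrant and cofibrant, two endomorphisms of $Y$ which are equal in $\Ho(\Call)$ are equal.

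Choose such a $Y$ weakly equivalent to the UHF algebra $U=M_{2^\infty}(\F)$, and choose an object $y$ with $D:=Y(y,y)\neq0$. Let $k\in D$ be skew-adjoint and let $t\in\R$. Conjugation by $\exp(tk)$ at~$y$, and by $1$ at the other objects, is an automorphism of~$Y$. Its correspondence is isomorphic to the identity correspondence. By Theorem~\ref{thm:corr} it equals the identity in $\Ho(\Call)$, a category which depends only on $\Weq$. So it is the identity of~$Y$.

Thus every skew-adjoint element of $D$ is central. This forces $D$ to be commutative, also when $\F=\R$. Indeed, the commutator of two self-adjoint elements is skew-adjoint, hence central, hence quasinilpotent by the Kleinecke--Shirokov theorem \cite{kleinecke}; being normal, it is zero.

But $D$ is a nonzero corner of $|Y|$, which is Morita equivalent to the simple algebra~$U$. So $D$ is simple and Morita equivalent to~$U$. A simple commutative $\Cstar$-algebra is $\R$ or~$\C$, and a unital algebra Morita equivalent to one of these is finite-dimensional. Since $U$ is infinite-dimensional, this is a contradiction, and Theorem~\ref{thm:main3} is proved.\qed

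\begin{thebibliography}{99}

\bibitem{AM} S.~Albandik and R.~Meyer, \emph{Colimits in the correspondence bicategory}, M\"unster J. Math. \textbf{9} (2016); arXiv:1502.07771.

\bibitem{AV} J.~Antoun and C.~Voigt, \emph{On bicolimits of $\Cstar$-categories}, Theory Appl. Categ. \textbf{35} (2020); arXiv:2006.06232.

\bibitem{BGR} L.~G.~Brown, P.~Green and M.~A.~Rieffel, \emph{Stable isomorphism and strong Morita equivalence of $\Cstar$-algebras}, Pacific J. Math. \textbf{71} (1977), 349--363.

\bibitem{bunke:htpy} U.~Bunke, \emph{Homotopy theory with $*$-categories}, Theory Appl. Categ. \textbf{34} (2019); arXiv:1612.03782.

\bibitem{bunke:nu} U.~Bunke, \emph{Non-unital $\Cstar$-categories, (co)limits, crossed products and exactness}, arXiv:2008.06257.

\bibitem{bunke-engel} U.~Bunke and A.~Engel, \emph{Additive $\Cstar$-categories and $K$-theory}, arXiv:2010.14830.

\bibitem{BEL} U.~Bunke, A.~Engel and M.~Land, \emph{A stable $\infty$-category for equivariant $KK$-theory}, arXiv:2102.13372.

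\bibitem{ivo} I.~Dell'Ambrogio, \emph{The unitary symmetric monoidal model category of small $\Cstar$-categories}, Homology Homotopy Appl. \textbf{14} (2012); arXiv:1004.1488. Numbering as cited in \cite{DT}.

\bibitem{DT} I.~Dell'Ambrogio and G.~Tabuada, \emph{Morita homotopy theory of $\Cstar$-categories}, J. Algebra \textbf{398} (2014); arXiv:1112.5563. Numbering refers to the arXiv version.

\bibitem{DK} W.~G.~Dwyer and D.~M.~Kan, \emph{Function complexes in homotopical algebra}, Topology \textbf{19} (1980), 427--440.

\bibitem{glr} P.~Ghez, R.~Lima and J.~E.~Roberts, \emph{$W^*$-categories}, Pacific J. Math. \textbf{120} (1985), 79--109.

\bibitem{hirschhorn} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. \textbf{99}, Amer. Math. Soc., 2003.

\bibitem{hovey} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math. Soc., 1999.

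\bibitem{kasparov} G.~G.~Kasparov, \emph{Hilbert $\Cstar$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory \textbf{4} (1980), 133--150.

\bibitem{kleinecke} D.~C.~Kleinecke, \emph{On operator commutators}, Proc. Amer. Math. Soc. \textbf{8} (1957), 535--536.

\bibitem{lance} E.~C.~Lance, \emph{Hilbert $\Cstar$-modules}, London Math. Soc. Lecture Note Ser. \textbf{210}, Cambridge Univ. Press, 1995.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton Univ. Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem{meyer} R.~Meyer, \emph{Bicategories of $\Cstar$-correspondences as Dwyer--Kan localisations}, arXiv:2508.21601.

\bibitem{mitchener} P.~D.~Mitchener, \emph{$\Cstar$-categories}, Proc. London Math. Soc. (3) \textbf{84} (2002), 375--404.

\bibitem{PM} A.~Pander Maat, \emph{An Eilenberg--Watts theorem and Morita localization for Hilbert modules over $\Cstar$-categories}, arXiv:2305.10859.

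\end{thebibliography}

\end{document}
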